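# Convexity does not help: the complexity of multistage stochastic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known general methods for multistage stochastic programming are exponential in the state dimension $d$ or in the number of stages $T$. We show that no method is polynomial in both, even for linear programs.

With stagewise independent data, approximating a multistage stochastic *linear* program to constant accuracy is PSPACE-complete. This holds with complete recourse, $\{0,\pm1\}$ data and one fair coin per stage in the right-hand side.

With a general scenario tree accessed by conditional sampling, we determine the minimax number of samples for every fixed $T$, up to logarithmic factors. It is $d^{T-1}/\varepsilon^2$, both for linear programs and for Lipschitz mixed-integer programs. For convex programs in unrestricted Euclidean dimension it is $\varepsilon^{-2(T-1)}$.

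## 1. Introduction

### 1.1 Setting

We use the nested formulation of Ahmed, Cabral and Freitas Paulo da Costa [1]. A finite scenario tree has stages $1,\dots,T$, where $T\ge2$, and compact state sets $X_t\subset\mathbb R^d$.

A node $n$ at stage $t\ge2$ has a lower semicontinuous cost $c_n:X_{t-1}\times X_t\to\mathbb R\cup\{+\infty\}$. This is the least immediate cost of moving from one state to the next, with local variables minimized out. Put
$$Q_n(x)=\min_y\{c_n(x,y)+\overline Q_n(y)\},\qquad \overline Q_n(y)=\mathbb E\,Q_{n'}(y),$$
where $n'$ is a random child of $n$, and $\overline Q_n=0$ at the leaves.

The root minimizes $F(y)=c_1(y)+\overline Q_1(y)$, with finite optimal value OPT. A first-stage decision $y$ is *$\varepsilon$-optimal* if $F(y)\le\mathrm{OPT}+\varepsilon$. The program is *linear* (or *mixed-integer*) if each stage problem is an LP (or an MILP). Probabilities never depend on decisions.

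Throughout, $\log=\log_2$, and $c,C$ denote positive absolute constants.

### 1.2 Best previous results

**Cutting-plane methods.** Stochastic Lipschitz dynamic programming (SLDP) [1] extends stochastic dual dynamic programming (SDDP) to mixed-integer programs. Under stagewise independence, Lan [8] and Zhang and Sun [22] bounded the iteration count of such methods by $(T/\varepsilon)^{O(d)}$. Leclère [10] recently proved bounds of this form for randomly sampled forward passes, including those of SLDP. The lower bounds in [22] apply only to algorithms of this type.

**Sampling methods.** On general trees, sample average approximation (SAA) uses roughly $(d/\varepsilon^2)^{T-1}$ samples [17, 18]. Reaiche [13] proved a comparable lower bound for SAA itself. For convex programs, dynamic stochastic approximation [9] has a dimension-free rate whose exponent also grows with $T$. Şen, Hu and Kuhn [14] ask for black-box methods in which the exponent of $1/\varepsilon$ does not depend on $T$, and obtain them for nested conditional expectations.

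**Hardness.** Two-stage linear programs are #P-hard at high accuracy [5, 7], but sampling solves them to moderate accuracy. Dyer and Stougie [5] proved PSPACE-hardness for a nonstandard multistage model with decision-dependent probabilities, and left the standard model open. With integer variables, PSPACE-hardness follows from stochastic satisfiability [12, 3].

Shapiro and Nemirovski [18] argued, without a proof, that multistage linear programs are intractable even at moderate accuracy. To my knowledge, this has not been proved in either the Turing model or the sampling model. We prove it in both.

### 1.3 New results

In Theorem A the data are stagewise independent, and the input lists the rational scenarios of each stage.

**Theorem A.**

(a) *Fix $\delta\in(0,1)$. It is PSPACE-hard to distinguish $\mathrm{OPT}=0$ from $\mathrm{OPT}\ge1-\delta$ for linear programs with all of the following properties:*

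- *all data lie in $\{0,\pm1\}$, and all matrices and cost vectors are deterministic;*
- *the only randomness is one independent fair coin per stage, in the right-hand side;*
- *states lie in $[0,1]^d$, and each stage problem is feasible for every incoming state in $\mathbb R^d$;*
- *every $Q_n$ is $1$-Lipschitz in $\ell_1$ and maps $[0,1]^d$ into $[0,1]$.*

*If one first-stage cost coefficient may equal $1/2$, then finding a $\frac16$-optimal first-stage decision is also PSPACE-hard.*

(b) *For mixed-integer programs whose functions $Q_n$ are finite and $L$-Lipschitz on the state set $[0,1]^d$, OPT can be approximated within $\varepsilon$ in space polynomial in the input size, $\log L$ and $\log(1/\varepsilon)$.*

So, unless P = PSPACE, no algorithm runs in time polynomial in the input size, the Lipschitz constants, the diameters and $1/\varepsilon$. Moreover, approximating Lipschitz mixed-integer programs to exponentially small error reduces in polynomial time to approximating linear programs to constant error.

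Better families of cuts cannot help either. Call functions $\psi_1,\dots,\psi_T$ a *certificate* if $\psi_T=0$, if $\min_y\{c_1(y)+\psi_1(y)\}>0$, and if
$$\psi_t(x)\le\mathbb E\min_y\{c_{t+1}(x,y)+\psi_{t+1}(y)\}\qquad(x\in[0,1]^d,\ t<T),$$
where $c_{t+1}$ is the random cost of stage $t+1$. This is how SDDP and SLDP prove that $\mathrm{OPT}>0$.

**Corollary A′.** *Suppose every instance of Theorem A(a) with $\mathrm{OPT}\ge1/2$ has a certificate whose values at $0/1$ points are computed by polynomial-size Boolean circuits. Then $\mathrm{PSPACE}=\Sigma_2^p$.*

Now allow general trees and use the *conditional sampling oracle*. The algorithm knows the state sets and $c_1$. In one call it names a node it has already seen, and receives a fresh random child together with that child's stage problem. Computation is free. The *sample complexity* of a class is the least $B$ such that some algorithm making at most $B$ calls returns an $\varepsilon$-optimal first-stage decision with probability at least $2/3$ on every instance.

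**Theorem B.** *Let $N(T,d,\varepsilon)$ be the sample complexity of all programs, convex or not, in which $X_t=[0,1]^d$ and every $Q_n$ is $[0,1]$-valued and $1$-Lipschitz in $\ell_\infty$. Let $d\ge2$ and $\varepsilon\le1/500$. Then*
$$N(T,d,\varepsilon)\le\frac1{\varepsilon^2}\Big(C\,d\,\big(T+\log\tfrac1\varepsilon\big)^3\Big)^{T-1}.$$
*If $d\ge(16T\log d)^3$, then*
$$N(T,d,\varepsilon)\ge\frac{c\,d}{\varepsilon^2}\left(\frac{d}{(16T\log d)^3}\right)^{T-2}.$$
*The lower bound holds already for linear programs with $O(d^4)$ variables and constraints per stage, randomness only in the right-hand side, and affine functions $Q_n$.*

**Theorem C.** *Let $N_{\rm cvx}(T,\varepsilon)$ be the sample complexity of programs, in any dimension, in which every $X_t$ is a convex subset of the Euclidean unit ball, every $c_n$ is convex, and every $Q_n$ is finite and $1$-Lipschitz in $\ell_2$. For $\varepsilon\le1/2$,*
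$$\left(\frac{c}{\varepsilon^2\,(T\log\frac1\varepsilon)^3}\right)^{T-1}\le N_{\rm cvx}(T,\varepsilon)\le\left(\frac{CT^2}{\varepsilon^2}\right)^{T-1}.$$
*The lower bound is asserted when its base is at least $1$, and it holds for linear programs.*

Theorems B and C answer the question of [14]. The exponent of $1/\varepsilon$ can be reduced to $2$, up to logarithms, for every $T$, even with integer variables. The price is a factor $d^{T-1}$, which no algorithm avoids. In unrestricted dimension the exponent $2(T-1)$ is optimal.

The upper bound in Theorem C is essentially that of Lan and Zhou [9]. We include a short proof so that both bounds concern the same class.

## 2. Proof of Theorem A

A linear program can carry a probability distribution over polynomially many configurations. It can also store polynomially many coin tosses, because they do not depend on its decisions. We show that these two abilities suffice to run an interactive proof.

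### 2.1 An online walk

An *online walk* consists of a finite set $S$, a start vertex $\sigma_0$, a horizon $H$, indices $j(t)\in\{1,\dots,t\}$, and edge sets $E_t^0,E_t^1\subset S\times S$.

At step $t=1,\dots,H$ a fair coin $\xi_t$ is revealed. The edges in $E_t^{\xi_{j(t)}}$ are *legal*. The walker must move along a legal edge, and dies if none leaves its vertex. Let $\omega$ be the largest probability of surviving all $H$ steps.

**Lemma 1.** *For fixed $\delta\in(0,1)$, it is PSPACE-hard to distinguish $\omega=1$ from $\omega\le\delta$.*

This is a form of Shamir's theorem IP = PSPACE with a space-bounded verifier [16]. We follow Shen's protocol [19], checking that the coins are read in a fixed order.

*Proof.* Let $\Psi$ be a quantified Boolean formula in variables $Z_1,\dots,Z_k$. We may assume that its matrix is a CNF with at most three literals per clause and at most three occurrences of each variable. To arrange the latter, replace occurrences by innermost existential copies, tied to the original variable by a cycle of implications.

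Put $K=k+k(k+1)/2$. Let $\mathbb F$ be a field of size $q=2^\ell$ with $3K/\delta\le q<6K/\delta$. Replace $\neg Z_i$ by $1-Z_i$, each clause by $1-\prod(1-\text{literal})$, and the conjunction by a product. This gives a polynomial $P_K$ of degree at most $3$ in each variable.

Write $P|_0$ and $P|_1$ for the substitutions $Z_i=0$ and $Z_i=1$. Define
$$A_iP=\begin{cases}P|_0\,P|_1&Z_i\text{ universal},\\ 1-(1-P|_0)(1-P|_1)&Z_i\text{ existential},\end{cases}\qquad R_iP=(1-Z_i)P|_0+Z_iP|_1 .$$
Let $O_1,\dots,O_K$ be the sequence
$$A_1,R_1,\ A_2,R_1,R_2,\ \dots,\ A_k,R_1,\dots,R_k,$$
and set $P_{h-1}=O_hP_h$. Then $P_0$ is the constant truth value of $\Psi$. Every $P_h$ has degree at most $3$ in each variable, since each $A_i$ is applied to a multilinear polynomial.

Consider the following game. Start with $\rho=0\in\mathbb F^k$ and the claim $v=1$. In round $h=1,\dots,K$, let $Z_i$ be the variable of $O_h$.

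1. The player chooses a polynomial $p(Z_i)$ of degree at most $3$ with $(O_hp)(\rho_i)=v$.
2. A uniform $r\in\mathbb F$ is drawn. Set $\rho_i\leftarrow r$ and $v\leftarrow p(r)$.

The player wins if $v=P_K(\rho)$ at the end.

Let $p^*$ be $P_h$ with all variables except $Z_i$ fixed according to $\rho$. Then $(O_hp^*)(\rho_i)=P_{h-1}(\rho)$. If $\Psi$ is true, always choosing $p^*$ wins surely.

If $v\ne P_{h-1}(\rho)$ before round $h$, the player must choose $p\ne p^*$. Then $v=P_h(\rho)$ after the round with probability at most $3/q$. So if $\Psi$ is false, the player wins with probability at most $3K/q\le\delta$.

It remains to write the game as an online walk. At any time, $\rho_i$ is either zero or a block of $\ell$ past coins whose positions depend only on the round. The walker therefore need not remember $\rho$. In each round it rereads $\rho_i$ bit by bit, spends one step choosing $p$, and reads $\ell$ fresh coins to form $r$. Coins revealed during the other steps play no role.

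At the end the walker evaluates $P_K(\rho)$ clause by clause, rereading at most three blocks per clause and keeping a running product. The last step has an edge only if this product equals $v$. A vertex stores $O(1)$ field elements, so $|S|=q^{O(1)}$ and the walk can be constructed in polynomial time. ∎

### 2.2 The linear program

Given an online walk, use states $(\mu,b)\in[0,1]^S\times[0,1]^H$. The vector $\mu$ is a distribution of mass over the vertices, and $b_u$ stores the coin needed at step $u$. The first stage sets $\mu^0=a\,e_{\sigma_0}$ and $b^0=0$, where $a\in[0,1]$.

For $t=1,\dots,H$, stage $t+1$ observes $\xi_t$. It chooses a corrected state $(\hat\mu,\hat b)$ in the unit cube, a flow $f\ge0$ on the disjoint union of $E_t^0$ and $E_t^1$, and a new state $(\mu^t,b^t)$, subject to
$$b^t_u=\begin{cases}\xi_t&j(u)=t,\\ \hat b_u&\text{otherwise},\end{cases}\qquad f(E_t^1)\le b^t_t,\qquad f(E_t^0)\le1-b^t_t,$$
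$$f(\text{edges leaving }\sigma)\le\hat\mu_\sigma,\qquad \mu^t_\sigma=f(\text{edges entering }\sigma)\qquad(\sigma\in S).$$
It pays $\|\hat\mu-\mu^{t-1}\|_1+\|\hat b-b^{t-1}\|_1$. The last stage also pays $1-\sum_\sigma\mu^H_\sigma$, which is nonnegative because the total flow is at most $1$.

With auxiliary variables for the costs, all data lie in $\{0,\pm1\}$. The incoming state appears only in the $\ell_1$ penalty, which gives complete recourse and the Lipschitz property. From any state in the cube, making no corrections and sending no flow costs $1$. Hence $0\le Q_n\le1$ on the cube.

**Lemma 2.** *The optimal expected cost is $1-a\omega$.*

*Proof.* Sending mass $a$ along an optimal walk, without corrections, has expected cost $1-a\omega$.

Conversely, fix any policy. Let $I_t$ be its flow on illegal edges at step $t$. The constraints give $I_t\le|b_t^t-\xi_{j(t)}|$. Coordinate $t$ of $b$ was set to $\xi_{j(t)}$ at step $j(t)$, and has changed since then only through paid corrections. Hence $\sum_tI_t$ is at most the total paid for correcting $b$.

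Let $w_t(\sigma)\in[0,1]$ be the optimal survival probability from $\sigma$ after step $t$, given $\xi_1,\dots,\xi_t$. Let $\tilde w_t(\sigma)$ be the largest $w_t(\sigma')$ over legal edges $(\sigma,\sigma')$, or $0$ if there are none. Then $w_H=1$ and $w_{t-1}=\mathbb E[\tilde w_t\mid\xi_1,\dots,\xi_{t-1}]$.

Put $\Phi_t=\sum_\sigma\mu^t_\sigma w_t(\sigma)$. Splitting the flow into its legal and illegal parts gives
$$\Phi_t\le\sum_\sigma\hat\mu_\sigma\tilde w_t(\sigma)+I_t\le\sum_\sigma\mu^{t-1}_\sigma\tilde w_t(\sigma)+\|\hat\mu-\mu^{t-1}\|_1+I_t .$$
Since $\mu^{t-1}$ is chosen before $\xi_t$ is revealed, the last sum has expectation $\mathbb E\Phi_{t-1}$. Summing over $t$,
$$\mathbb E\sum_\sigma\mu^H_\sigma=\mathbb E\Phi_H\le a\omega+\mathbb E[\text{total correction cost}].$$
So the expected total cost is at least $1-a\omega$. ∎

Taking $a=1$ proves the first assertion of Theorem A(a).

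For the second, take $\delta=1/10$ and let the first stage choose $a$ at cost $a/2$. Its objective is $1+a(\frac12-\omega)$. A $\frac16$-optimal decision has $a\ge2/3$ if $\omega=1$, and $a\le5/12$ if $\omega\le1/10$.

### 2.3 Proof of Theorem A(b)

We may take $L\ge1$ to be a Lipschitz constant for $\ell_\infty$. Cover the cube by closed grid cells $\Gamma$ of side at most $\varepsilon/(2LT)$, and fix a corner $g_\Gamma$ of each. Evaluate
$$\widetilde Q_n(x)=\min_\Gamma\Big\{\min_{y\in\Gamma}c_n(x,y)+\mathbb E\,\widetilde Q_{n'}(g_\Gamma)\Big\}$$
depth first, rounding each result within $\varepsilon/(2T)$. Each stage adds an error of at most $\varepsilon/T$. Each inner minimum is a rational MILP of polynomial size, so its value has polynomial length and is computable in polynomial space. The recursion has depth $T$. ∎

### 2.4 Proof of Corollary A′

Build the program above from $\Psi$, with $a=1$ and $\delta=1/2$. Each vertex $\sigma$ and history $\xi_1,\dots,\xi_t$ define a $0/1$ state $(e_\sigma,b)$, where $b_u=\xi_{j(u)}$ if $j(u)\le t$ and $b_u=0$ otherwise. A legal move between such states costs nothing.

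A certificate therefore passes the following tests. Its initial value is positive. At each such state, and for any choice of one legal move for each value of the next coin, its value is at most the average of its values at the two successors.

Given the circuits, each test has a description of polynomial length and takes polynomial time. If $\Psi$ is false, then by hypothesis some polynomial-size circuits pass every test. If $\Psi$ is true, none do: averaging along a surely surviving strategy bounds the initial value by $\psi_T=0$. So falsity of quantified Boolean formulas lies in $\Sigma_2^p$. ∎

## 3. The lower bound in Theorem B

Each node will carry a hidden label that determines its value function. The label is distributed among the node's children by polynomial secret sharing [15, 2]. Secret sharing on trees was used for a different purpose by Mossel and Peres [11].

Our construction has two further features. A small LP performs the reconstruction exactly. Also, which children hold shares of the same polynomial is itself hidden in their labels. As a result, learning one label requires learning nearly $d$ labels at the next stage.

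### 3.1 Parameters

Let $q$ be a power of two with $4T\log d\le q<8T\log d$, and let $\mathbb F$ be the field of size $q$. Put
$$m=\lfloor d/q^2\rfloor,\qquad\Sigma=\{1,\dots,m\}\times\mathbb F\times\mathbb F,\qquad D=|\Sigma|,$$
$$s=\left\lceil\frac{2\log d}{\log q}\right\rceil,\qquad\eta=\frac{2s}q,\qquad\beta_t=(1-\eta)^{T-t}.$$
The hypothesis $d\ge(16T\log d)^3$ gives $q\ge16$ and $s\le\log d$. Hence
$$\frac d2\le D\le d,\quad d^2\le q^s<qd^2,\quad\eta\le\frac1{2T},\quad\beta_t\ge\frac12,\quad\frac m{2q}\ge\frac d{(16T\log d)^3}.\tag{1}$$
We index $D$ state coordinates by $\Sigma$ and ignore the rest.

Fix an injection $v\mapsto w_v$ from $\Sigma$ into the polynomials over $\mathbb F$ of degree less than $s$. Define the disjoint sets
$$\mathcal P_v=\{u(Z)+Z^sw_v(Z):\deg u<s\},\qquad\mathcal P=\bigcup_v\mathcal P_v .$$
They have two properties.

- **(P1)** Distinct members of $\mathcal P$ agree at fewer than $2s=\eta q$ points.
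- **(P2)** For uniform $p\in\mathcal P_v$, the values at any $s$ distinct points are independent and uniform. Together with $v$, these values determine $p$.

### 3.2 The random instance

Split $\Sigma$ into $D/2$ pairs $\{v_i^+,v_i^-\}$, and let $\gamma=240\varepsilon<1/2$. For $\theta\in\{\pm1\}^{D/2}$ define the distribution
$$P_\theta(v_i^\pm)=\frac{1\pm\gamma\theta_i}{D}.$$

**Tree and labels.** The root has $M$ equally likely children, where $M$ is a large number fixed below. Their labels are independent samples from $P_\theta$.

A node $n$ at a stage $2\le t\le T-1$, with label $v_n$, has $mq$ equally likely children. Draw independent uniform polynomials $p_{n,1},\dots,p_{n,m}\in\mathcal P_{v_n}$. Assign the children to the *cells* $(g,r)\in\{1,\dots,m\}\times\mathbb F$ by a uniformly random bijection. The child in cell $(g,r)$ belongs to *group* $g$ and has label $(g,r,p_{n,g}(r))$.

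These random choices are made once and define the instance.

**Stage 1.** Choose $y\in[0,1]^\Sigma$ with $y(v_i^+)+y(v_i^-)=1$ for all $i$, at zero cost.

**Stages $2\le t\le T-1$.** Given $x$, choose $y\in[0,1]^\Sigma$ and $z(g,p)\ge0$ for $1\le g\le m$ and $p\in\mathcal P$, subject to
$$\sum_{p\in\mathcal P_v}z(g,p)\le x(v)\quad\text{for all }g,v,\qquad y(g,r,a)\le\sum_{p:\,p(r)=a}z(g,p)\quad\text{for all }g,r,a.$$
The cost is $\frac{\eta\beta_{t+1}}m\sum_{g,p}z(g,p)$. There are $mDq^s\le d^4$ variables $z$. This LP does not depend on any label.

**Stage $T$.** At leaf $n$, minimize $u\ge0$ subject to $u\ge\mathbf 1[v=v_n]-x(v)$ for all $v\in\Sigma$.

Only the leaves reveal their labels through their data. As usual, a policy knows the current node. To make this information part of the LP data, one can put the node's index in the right-hand side of a dummy constraint.

**Lemma 3.** *For every node $n$ at a stage $t\ge2$ and every $x\in[0,1]^\Sigma$,*
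$$Q_n(x)=1-\beta_t\,x(v_n).$$

*Proof.* This is clear at the leaves. Assume it at stage $t+1$. Let $\alpha(p,p')$ be the fraction of points at which $p$ and $p'$ agree. The objective at $n$ is
$$\frac{\eta\beta_{t+1}}m\sum_{g,p}z(g,p)+1-\frac{\beta_{t+1}}{mq}\sum_{g,r}y\big(g,r,p_{n,g}(r)\big).$$
By the constraints on $y$, it is at least
$$1-\frac{\beta_{t+1}}m\sum_{g,p}z(g,p)\big(\alpha(p,p_{n,g})-\eta\big).$$
By (P1), the summands with $p\ne p_{n,g}$ are nonpositive. Also $z(g,p_{n,g})\le x(v_n)$. So the objective is at least $1-\beta_{t+1}(1-\eta)x(v_n)$.

Equality holds if we set $z(g,p_{n,g})=y(g,r,p_{n,g}(r))=x(v_n)$ for all $g,r$, and set every other variable to zero. ∎

Thus every instance belongs to the class in Theorem B.

### 3.3 Simulating the oracle

**Lemma 4.** *Suppose an algorithm makes at most $B$ oracle calls. There is a procedure, independent of $\theta$, that draws independent samples from $P_\theta$ and whose output has the same law as the algorithm's output on the random instance. Its expected number of samples is at most $B(2q/m)^{T-2}$.*

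*Proof.* The shape of the tree, its probabilities and all non-leaf data are fixed. So we may regard the algorithm as adaptively querying the labels of at most $B$ leaves. Condition on its random bits, including those used to sample children.

**The procedure.** We generate labels only when they are needed. A non-root node is *open* once its label has been generated, and *closed* before that. To answer a query at a closed leaf, we open it. A child $n'$ of $n$ is opened as follows.

1. If $n$ is the root, draw $v_{n'}$ from $P_\theta$ and stop.
2. Otherwise draw a cell $(g,r)$ uniformly from those not used by open children of $n$.
3. If fewer than $s$ open children of $n$ lie in group $g$, draw $a\in\mathbb F$ uniformly.
4. If at least $s$ do, first open $n$ if it is closed. Let $p\in\mathcal P_{v_n}$ be the polynomial determined by the first $s$ labels in group $g$, and put $a=p(r)$.
5. Set $v_{n'}=(g,r,a)$.

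**The law is correct.** Between queries, every closed node has at most $s$ open children in each group. Consider a possible final transcript, consisting of a set $\mathcal O$ of open nodes and their labels. If the same opening rule is run on the true labels of an instance, this transcript occurs exactly when the instance has these labels on $\mathcal O$. We compute the probability of that event.

Let $n$ be a node at a stage between $2$ and $T-1$. Suppose it has $k_g$ children in $\mathcal O$ in group $g$, and $k=\sum_gk_g$ in all. Given $v_n$, these children receive their prescribed labels with probability
$$\prod_{i=0}^{k-1}\frac1{mq-i}\ \prod_{g=1}^m q^{-\min(k_g,s)}.\tag{2}$$
If $n\in\mathcal O$, this follows from (P2) for the prescribed value of $v_n$. If $n\notin\mathcal O$, it follows from (P2) for *every* value of $v_n$, because all $k_g\le s$.

We may therefore integrate out the stages one at a time, starting from the leaves. The probability of the transcript is the product of the factors (2) and of $P_\theta(v_{n'})$ over the root's children $n'\in\mathcal O$. This is exactly the probability of the draws by which the procedure produces that transcript. So the two laws agree.

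**Few nodes are opened.** Let $Y_t$ be the number of nodes opened at stage $t$. Then $Y_T\le B$, and the procedure uses $Y_2$ samples.

Fix a node $n$ at a stage $2\le t\le T-1$, and let $K_n$ be the number of its children that are opened. Implement step 2 by drawing in advance a uniform ordering of the $mq$ cells of $n$. Let $\tau_n$ be the first position in this ordering at which some group has appeared $s+1$ times. The node $n$ is opened only if $K_n\ge\tau_n$.

Put $\lambda=m/q$. Any $s+1$ specified positions lie in one group with probability at most $m^{-s}$. A union bound and (1) give
$$\Pr(\tau_n\le\lambda)\le\lambda^{s+1}m^{-s}=\lambda q^{-s}\le1/\lambda .$$
The event $K_n\ge1$ is independent of the ordering, because the ordering is not consulted until that event occurs. Hence
$$\Pr(n\text{ is opened})\le\Pr(K_n>\lambda)+\Pr(K_n\ge1)\Pr(\tau_n\le\lambda)\le\frac2\lambda\,\mathbb EK_n .$$
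Summing over $n$ gives $\mathbb EY_t\le(2q/m)\,\mathbb EY_{t+1}$. Iterating proves the lemma. ∎

### 3.4 Completing the lower bound

The rest is Assouad's standard argument. Write $v_i^{\theta}$ for the more likely member of pair $i$ under $P_\theta$, and $v_i^{-\theta}$ for the other. For a feasible first-stage decision define
$$\operatorname{err}_\theta(y)=\frac2D\sum_iy(v_i^{-\theta})\in[0,1].$$

Choose $M$ so large that, with probability at least $0.99$, the frequency of $v_i^\theta$ among the root's children exceeds that of $v_i^{-\theta}$ by at least $\gamma/D$ for every $i$. On this event Lemma 3 gives
$$F(y)-\mathrm{OPT}\ge\beta_2\,\frac\gamma D\sum_iy(v_i^{-\theta})\ge60\,\varepsilon\operatorname{err}_\theta(y).$$

Suppose an algorithm succeeds with $B$ calls. We may assume that its output is always feasible. Run the procedure of Lemma 4, but stop with an arbitrary feasible output if it requests more than
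$$\nu=\big\lfloor20B(2q/m)^{T-2}\big\rfloor$$
samples. By Markov's inequality this happens with probability at most $1/20$.

For each $\theta$, the output then has $\operatorname{err}_\theta\le1/60$ with probability at least $\frac23-\frac1{100}-\frac1{20}>0.6$. Thus $\mathbb E_\theta\operatorname{err}_\theta\le0.41$.

If $\theta$ and $\theta'$ differ only in coordinate $i$, then
$$\mathrm{KL}(P_\theta\|P_{\theta'})=\frac{2\gamma}D\ln\frac{1+\gamma}{1-\gamma}\le\frac{8\gamma^2}D.$$
By Pinsker's inequality, the laws of $\nu$ samples are within total variation distance $2\gamma\sqrt{\nu/D}$. Since $y(v_i^+)+y(v_i^-)=1$,
$$\mathbb E_\theta\,y(v_i^{-\theta})+\mathbb E_{\theta'}\,y(v_i^{-\theta'})\ge1-2\gamma\sqrt{\nu/D}.$$
Averaging over $i$ and $\theta$ yields $0.41\ge\frac12-\gamma\sqrt{\nu/D}$, so $\nu\ge0.0081\,D/\gamma^2$. Together with (1), this is the lower bound in Theorem B. ∎

## 4. The upper bound in Theorem B

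We combine the reverse-norm cuts of [1] with recursive multilevel Monte Carlo [6, 20, 14], applied to whole value functions. All norms in this section are sup norms.

We use Nemirovski's inequality [4] in the following form. For a finite set $G$ with $|G|\ge3$ there is an integer $\kappa=O(\log|G|)$ such that independent square-integrable random vectors $Z_i\in\mathbb R^G$ satisfy
$$\mathbb E\Big\|\sum_i(Z_i-\mathbb EZ_i)\Big\|^2\le\kappa\sum_i\mathbb E\|Z_i\|^2.\tag{3}$$

**Discretization.** Let $G\subset[0,1]^d$ be a grid within distance $h=\varepsilon/(12T)$ of every point of the cube, with $\log|G|=O(d\log(T/\varepsilon))$. For $w\in\mathbb R^G$ put
$$w^\sharp(y)=\max_{g\in G}\{w(g)-\|y-g\|\}.$$
The map $w\mapsto w^\sharp$ is nonexpansive. If $f$ is $1$-Lipschitz, then $f-2h\le(f|_G)^\sharp\le f$.

Let $\mathcal B_n(w)(g)$ be $\min_y\{c_n(g,y)+w^\sharp(y)\}$, truncated to $[0,1]$. The map $\mathcal B_n$ is also nonexpansive. Define $W_n=Q_n|_G$ at the leaves, and recursively
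$$\overline W_n=\mathbb E\,W_{n'},\qquad W_n=\mathcal B_n(\overline W_n).$$
By induction, $\|W_n-Q_n|_G\|\le2h(T-t)$ at stage $t\ge2$. So at the root,
$$\|\overline W_1^{\,\sharp}-\overline Q_1\|\le2hT=\varepsilon/6.\tag{4}$$

**Estimators.** We construct estimators $\mathrm{Val}(n,k)$ of $W_n$ and $\mathrm{Avg}(n,k)$ of $\overline W_n$, each with root mean square error at most $2^{-k}$.

Put $\mathrm{Val}(n,0)=0$. For $k\ge1$, put $\mathrm{Val}(n,k)=W_n$ at a leaf, and $\mathrm{Val}(n,k)=\mathcal B_n(\mathrm{Avg}(n,k))$ elsewhere. By nonexpansiveness, it suffices to construct Avg from the estimators Val of the next stage.

Let $J=k+1$. For each $j=1,\dots,J$, sample $M_j=9\kappa J\,4^{J-j}$ children of $n$. For each sampled child $n'$ compute, with fresh randomness,
$$\Delta_j=\mathrm{Val}(n',j)-\mathrm{Val}(n',j-1).$$
Let $\mathrm{Avg}(n,k)$ be the sum over $j$ of the sample means of $\Delta_j$.

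Its expectation telescopes to $\mathbb E\,\mathrm{Val}(n',J)$, which is within $2^{-J}$ of $\overline W_n$. Also $\mathbb E\|\Delta_j\|^2\le9\cdot4^{-j}$. By (3), the mean square distance of the estimator from its expectation is at most
$$\kappa\sum_{j=1}^J\frac{9\cdot4^{-j}}{M_j}=4^{-J}.$$
So the root mean square error is at most $2\cdot2^{-J}=2^{-k}$.

**Output.** Let $k_0=\lceil\log(6/\varepsilon)\rceil$, and compute $\hat w=\mathrm{Avg}(1,k_0)$ at the root. With probability at least $3/4$ we have $\|\hat w-\overline W_1\|\le\varepsilon/3$. By (4), this implies $\|\hat w^\sharp-\overline Q_1\|\le\varepsilon/2$. Any minimizer of $c_1+\hat w^\sharp$ is then $\varepsilon$-optimal.

**Number of calls.** The level rises by at most one per stage, so $J\le\Lambda:=k_0+T$ throughout. Suppose $\mathrm{Val}(n',j)$ makes at most $A\,4^j$ calls, where $A\ge1$. One sample of $\Delta_j$ then costs at most $2A\,4^j$ calls, and $\mathrm{Avg}(n,k)$ costs at most
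$$\sum_{j=1}^JM_j\cdot2A\,4^j\le72\kappa\Lambda^2A\,4^k .$$
The total is at most $(72\kappa\Lambda^2)^{T-1}4^{k_0}$. Since $\kappa=O(d\Lambda)$ and $4^{k_0}\le144/\varepsilon^2$, this proves the upper bound. ∎

## 5. Proof of Theorem C

**Lower bound.** Take the instances of Section 3 with accuracy $1/500$ and dimension $d=\lfloor(500\varepsilon)^{-2}\rfloor$. If the constant $c$ in Theorem C is small enough, its hypothesis implies $d\ge2$ and $d\ge(16T\log d)^3$.

Divide all states and all costs by $\sqrt d$. The states now lie in the Euclidean unit ball. By Lemma 3 the value functions become $d^{-1/2}-\beta_tx(v_n)$, which are $1$-Lipschitz in $\ell_2$. An $\varepsilon$-optimal decision for the scaled program gives a $\frac1{500}$-optimal decision for the original one. Substituting this $d$ into the lower bound of Theorem B proves the claim.

**Upper bound.** We use the recursion of [9], with dual averaging [21] at each node. Norms are now Euclidean. Let $K=\lceil9T^2/\varepsilon^2\rceil$.

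For a node $n$ at a stage $t\ge2$ and a point $x\in X_{t-1}$, we construct a random affine function $h$, with slope of norm at most $1$, such that
$$\mathbb Eh\le Q_n\ \text{ on }X_{t-1},\qquad\mathbb Eh(x)\ge Q_n(x)-\frac{T-t}{\sqrt K}.\tag{5}$$

For $x'\in\mathbb R^d$ put $\varphi_{x'}(y)=\min_{z\in X_{t-1}}\{\|x'-z\|+c_n(z,y)\}$. Since $Q_n$ is $1$-Lipschitz,
$$Q_n(x')=\min_y\{\varphi_{x'}(y)+\overline Q_n(y)\}\qquad(x'\in X_{t-1}).$$

At a leaf, put $\bar h=0$. At any other node, for $k=1,\dots,K$, let $y_k\in X_t$ minimize
$$k\varphi_x(y)+\sum_{i<k}h_i(y)+\tfrac{\sqrt K}2\|y\|^2 .$$
Then sample a child, and let $h_k$ be the affine function constructed recursively for that child at $y_k$. Put $\bar h=\frac1K\sum_kh_k$.

The function $R(x')=\min_y\{\varphi_{x'}(y)+\bar h(y)\}$ is convex and $1$-Lipschitz on $\mathbb R^d$. Return an affine function $h$ that supports $R$ at $x$. By induction $\mathbb E\bar h\le\overline Q_n$, so $\mathbb Eh\le\mathbb ER\le Q_n$ on $X_{t-1}$. At a leaf we also have $h(x)=Q_n(x)$.

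For the second part of (5) at other nodes, let
$$a_k=\min_y\Big\{k\varphi_x(y)+\sum_{i\le k}h_i(y)+\tfrac{\sqrt K}2\|y\|^2\Big\},\qquad a_0=0.$$
Strong convexity and the slope bound give
$$a_k\ge a_{k-1}+\varphi_x(y_k)+h_k(y_k)-\frac1{2\sqrt K}.$$
Also $a_K\le KR(x)+\sqrt K/2$. Therefore
$$R(x)\ge\frac1K\sum_k\big(\varphi_x(y_k)+h_k(y_k)\big)-\frac1{\sqrt K}.\tag{6}$$
Taking expectations and applying (5) to the children proves (5) at $n$.

At the root, run the same loop with $c_1$ in place of $\varphi_x$, and output $\bar y=\frac1K\sum_ky_k$. Convexity, (5) and (6) give
$$\mathbb EF(\bar y)\le\mathrm{OPT}+\frac{T-1}{\sqrt K}\le\mathrm{OPT}+\frac\varepsilon3 .$$
By Markov's inequality, $\bar y$ is $\varepsilon$-optimal with probability at least $2/3$. The number of calls is $K+\dots+K^{T-1}\le2K^{T-1}$. ∎

## 6. Scope of the results

The upper and lower bounds in Theorems B and C differ, per stage, by powers of $T$ and by logarithms. They count samples only; the algorithm of Section 4 takes time exponential in $d$.

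The sampling lower bounds use serial dependence. Under stagewise independence the obstruction is computational and is given by Theorem A. That theorem rules out time polynomial in both $T$ and $d$ unless P = PSPACE. It does not determine the best exponent of $1/\varepsilon$ in the running time for fixed $d$.
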